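# Shocks at a single angle: exact scaling of directed polymers with tilted columnar disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directed polymer with tilted columnar disorder in two dimensions is solved in the long time limit. For every tilt up to the maximal slope of the polymer, we derive the structure functions of the minimal energy, amplitudes included, at all distances and in all three classes of extreme value statistics. They are bifractal, $\zeta_q=\min(1,1/q)$, when the columns have exactly the maximal slope. Smaller tilts give $\zeta_q=1$ and, for bounded disorder, larger ones give $\zeta_q=1/2$. Bifractality survives at every temperature for Gaussian disorder, and up to an explicit critical temperature for bounded disorder in the Weibull class.

PACS numbers: 05.40.-a, 47.53.+n, 74.60.Ge, 02.50.-r

---

A directed polymer in a random medium (DPRM) is the simplest model of an elastic object pinned by disorder [1]. It describes a flux line in a superconductor. Its energy, as a function of the endpoint, is also the height of a growing interface or the velocity potential of a Burgers flow. When the disorder consists of columns, the polymer settles on a rare deep one, and extreme value statistics sets the exponents [2].

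Mohayaee, Stella and Vanderzande [3] aligned the columns with one of the two step directions of the polymer. Their simulations at temperature $T=0$ showed multiscaling of energy differences, absent without tilt and resembling the bifractality of Burgers turbulence [4]. They obtained the global exponent heuristically, asked whether multiscaling requires a critical tilt angle, and proposed $T>0$ as an extension.

Related work has dealt with other aspects of columnar disorder. Without tilt the profile is faceted [5], and its stationary roughness exponents were recently derived from the rare jumps of the slope [6]. Poisson limits for the competition between deep sites, and envelopes of cones, are known for the parabolic Anderson model with Pareto potentials [7]. With a drift, that model has a localisation transition [8], which has also been studied with added point disorder [9]. To our knowledge, the multiscaling of Ref. [3] has not been derived and the question of the angle has remained open.

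In this Letter we prove the multiscaling, determine its scaling functions, and show that it occurs at the single angle of $45^\circ$. We also extend it to $T>0$. All results are analytical.

Let $v\ge0$ be the tangent of the tilt angle and put $y=(x+vt)/2$. Column $i$ is the strip $i-1<y\le i$. It carries an energy $\varepsilon_i$ per unit time, drawn independently from a probability density function (pdf) $P$. A polymer is a path of duration $t$ with $|\dot x|\le1$ and a free starting point. We denote by $E(j,t)$ the minimal energy of paths ending at the integer $y=j$.

Ref. [3] defines only the tilts $v=0$ and $v=1$, so the interpolation is ours. For $v\le1$ and integer $t$, the minimum will be seen to be attained on lattice paths with steps $\Delta x=\pm1$. At $v=1$,

$$E(j,t)=\min[E(j-1,t-1),E(j,t-1)]+\varepsilon_j,\qquad E(j,0)=0. \tag{1}$$

This is the model of Ref. [3] on one of its two independent sublattices, with time shifted by one unit. For $q>0$ we study

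$$G_q(r,t)=\langle|E(r,t)-E(0,t)|^q\rangle^{1/q}. \tag{2}$$

Below, $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. We write $x_\pm=\max(\pm x,0)$ for positive and negative parts.

Let $m=\langle\varepsilon\rangle$, and call $\eta_i=m-\varepsilon_i$ the depth of column $i$. Define $b_n$ by ${\rm Prob}(\eta>b_n)=1/n$. We assume that $P$ belongs to an extreme value class: for some $a_n>0$,

$$n\,{\rm Prob}(\eta>b_n+a_nu)\to N(u)=(1+\gamma u)^{-1/\gamma}\qquad(1+\gamma u>0), \tag{3}$$

with $N(u)=e^{-u}$ if $\gamma=0$. We also assume $\langle|\varepsilon|^Q\rangle<\infty$ for some $Q>\max(q,1)$. Decreasing $Q$ if necessary, we have $\gamma Q<1$.

The correlation length is an integer $R(t)$ satisfying $Rb_R\simeq ta_R$. We set

$$b=b_R,\qquad a=bR/t\simeq a_R. \tag{4}$$

Standard regular variation [10] gives $R/t=a/b\to\gamma_+$. Up to slowly varying factors, $R\sim t^{1/z}$ and $bR\sim R^\alpha$, with $z=1+\gamma_-$ and $\alpha=1+\gamma_+$.

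The limiting profile is built as follows. For $v\le1$, the shortest times needed to cross a column in the two directions are $\ell_+=2/(1+v)$ and $\ell_-=2/|1-v|$, with $\ell_-=\infty$ at $v=1$. Put $\tau(s)=\ell_+s$ for $s\ge0$ and $\tau(s)=\ell_-|s|$ for $s<0$. Let $(s_n,u_n)$ be Poisson points of intensity $ds\,\Lambda(du)$, where $\Lambda=-dN$. Define

$$h(s)=\max_n\,[u_n-(1+\gamma_+u_n)\,\tau(s-s_n)],\qquad \Phi_q(\rho)=\langle|h(\rho)-h(0)|^q\rangle. \tag{5}$$

Thus $h$ is an envelope of asymmetric tents, which becomes a sawtooth at $v=1$. For $\gamma=0$ and $v=0$ or $1$, $e^h$ is a known max-stable process [11].

Since $1/\ell_++1/\ell_-=1$, counting the tents that exceed $u$ at one point gives a law independent of $v$. It is ${\rm Prob}(h(0)\le u)=e^{-\Psi(u)}$, where

$$\Psi(u)=\frac{(1+\gamma u)^{1-1/\gamma}}{1-\gamma}\quad(\gamma\le0),\qquad \Psi(u)=\frac{(1+\gamma u)^{-1/\gamma}}{1+\gamma}\quad(\gamma>0).$$

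We call the highest tent at a point its anchor. The anchor lies on the left with probability $1/\ell_+$ and on the right with probability $1/\ell_-$. Independently of the side, its travel time $\tau_*$ and height $u_*$ have the law

$$d\tau\,\Lambda(du)\,e^{-\Psi(u-(1+\gamma_+u)\tau)}. \tag{6}$$

We put $\omega_*=1+\gamma_+u_*$ and $\kappa_q=\langle\omega_*^q\rangle$, so that $\kappa_q=1$ for $\gamma\le0$. We also put $C_q=\langle\int(u-h(0))_+^q\Lambda(du)\rangle$. Our results are the following.

**(I)** Let $T=0$ and fix $0\le v\le1$. For any integers $r=r(t)\ge1$, as $t\to\infty$,

$$G_q(r,t)^q\simeq(bR)^q\,\Phi_q(r/R). \tag{7}$$

There is one lattice correction. Suppose that $\varepsilon$ has a finite lower edge $\varepsilon_{\min}$, that $r$ stays fixed, and that $v<1$ or $q<1$. Then the right side is multiplied by $\langle(\bar\varepsilon_r-\varepsilon_{\min})^q\rangle/(m-\varepsilon_{\min})^q$, where $\bar\varepsilon_r$ is the average of $r$ column energies.

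**(II)** As $\rho\to\infty$, $\Phi_q$ tends to a positive limit independent of $v$. As $\rho\to0$,

$$\Phi_q(\rho)\simeq\kappa_q(\ell_+^{q-1}+\ell_-^{q-1})\,\rho^q\qquad(v<1), \tag{8}$$

$$\Phi_q(\rho)\simeq\begin{cases}\kappa_q\,\rho^q,&q<1\\ 2\kappa_1\,\rho,&q=1\\ C_q\,\rho,&q>1\end{cases}\qquad(v=1). \tag{9}$$

Uniformly in $0\le v\le1$ and $0<\rho\le1/2$,

$$\Phi_q(\rho)\asymp\rho^q\,(\rho+1-v)^{-(q-1)_+}. \tag{10}$$

Define exponents by $G_q\sim R^{\alpha_q}r^{\zeta_q}$ for $1\ll r\ll R$. Then $\alpha_q=\alpha-\zeta_q$, with $\zeta_q=\min(1,1/q)$ at $v=1$ and $\zeta_q=1$ at every smaller tilt. By (10), a tilt just below $45^\circ$ is bifractal only in the window $(1-v)R\ll r\ll R$, whose logarithmic width does not grow with time. The role of a Reynolds number is played by $1/(1-v)$.

The values $\zeta_q=0.5,\,0.33,\,0.24,\,0.19$ measured in Ref. [3] for $q=2,\dots,5$ agree with $1/q$. Table 1 gives the amplitudes. For standard normal disorder at $v=1$, for instance,

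$$G_q(1,t)\simeq\Gamma(q+1)^{1/q}\sqrt{2\log t}\,\Big(\frac t{2\log t}\Big)^{1-1/q}\qquad(q>1).$$

**Table 1.** Exponents and amplitudes in the three classes.

| Example of $P$ | $\gamma$ | $z$ | $\alpha$ | $C_q/\Gamma(q+1)$ |
|---|---|---|---|---|
| Gaussian | $0$ | $1$ | $1$ | $1$ |
| $\beta\varepsilon^{\beta-1}$ on $[0,1]$ | $-1/\beta$ | $1+1/\beta$ | $1$ | $\beta^q\frac{\Gamma(\beta+1)}{\Gamma(\beta+q+1)}(1+\frac1\beta)^\sigma\Gamma(1+\sigma)$, with $\sigma=\frac{\beta+q}{\beta+1}$ |
| $\mu\lvert\varepsilon\rvert^{-\mu-1}$ on $\varepsilon\le-1$ | $1/\mu$ | $1$ | $1+1/\mu$ | $\mu^q\frac{\Gamma(\mu-q)}{\Gamma(\mu)}(1+\frac1\mu)^\sigma\Gamma(1+\sigma)$, with $\sigma=1-\frac q\mu$ |

For $T>0$ we take $v=1$ and $E=-T\log Z$, where

$$Z(j,t)=e^{-\varepsilon_j/T}[Z(j-1,t-1)+Z(j,t-1)],\qquad Z(j,1)=e^{-\varepsilon_j/T}. \tag{11}$$

When $\gamma<0$, let $T_c$ be the zero of

$$c(T)=T\,\big\langle\log\big(e^{(\varepsilon-\varepsilon_{\min})/T}-1\big)\big\rangle. \tag{12}$$

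It is unique because $c(T)/T$ decreases from $+\infty$ to $-\infty$. This is the localisation criterion of Ref. [8], written for the present model. What is new here is the scaling on either side of it.

**(III)** Let $v=1$ and $T>0$, and assume one of the following.

- (a) $b\to\infty$ and $\log(b/a)=o(b)$. This covers the Gaussian and power law pdf's of Table 1 at every $T$.
- (b) $\gamma<0$ and $T<T_c$. In this case $R$ is defined by $c(T)R\simeq ta_R$, and $b$ is replaced by $c(T)$.

Then (7) holds for $q>1$ at all $r$, and for $q\le1$ whenever $r/R$ stays away from zero. For $q\le1$ and $r\le R$, $G_q\asymp br$. The bifractal exponents are therefore unchanged.

**(IV)** Let $P$ be positive on a bounded interval and zero outside it. Assume one of the following.

- (a) $T=0$ and $v>1$. Put $g(w)=\min(\ell_+w,\ell_-w)$.
- (b) $v=1$, $\gamma<0$ and $T>T_c$. Put $g(w)=T\log(e^{w/T}-1)$.

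Let $\lambda$ solve $\langle g(\varepsilon-\lambda)\rangle=0$. Then, for each $r$,

$$\lim_{t\to\infty}G_q(r,t)^q=\Big\langle\Big|\sum_{l=1}^rg(\varepsilon_l-\lambda)\Big|^q\Big\rangle. \tag{13}$$

The sum is a centred random walk with bounded steps. Hence $\alpha_q=0$ and $\zeta_q=1/2$, with $t\to\infty$ taken first.

We begin the proofs with the geometry of optimal paths for $T=0$ and $v\le1$. Follow a path backwards from $y=j$, and call the time integral of the depth its gain. The optimal gain is $H_j=mt-E(j,t)$. Reaching column $i$ at full speed takes a time $\tau_{ij}$ and earns a gain $W_{ij}$, where

$$\tau_{ij}=\ell_+(j-i),\quad W_{ij}=\ell_+\sum_{i<l\le j}\eta_l\qquad(i\le j),$$

$$\tau_{ij}=\ell_-(i-1-j),\quad W_{ij}=\ell_-\sum_{j<l<i}\eta_l\qquad(i>j).$$

Columns $i>j$ cannot be reached when $v=1$. We have exactly

$$H_j=\max_{i:\ \tau_{ij}<t}\,[(t-\tau_{ij})\eta_i+W_{ij}]. \tag{14}$$

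Indeed, let $i$ be the deepest column in which a given path spends positive time. The path must cross every intermediate column, and during the rest of its time it gains at most $\eta_i$ per unit time. Conversely, going straight to $i$ and staying there attains the bracket.

This can be done on the lattice. The two backward steps change $y$ by $-(1+v)/2$ and $(1-v)/2$, which differ by exactly one. A lattice path therefore cannot jump over column $i$, and once inside it can remain there. At $v=1$ these paths give (1).

Write $(s_i,u_i)=(i/R,(\eta_i-b)/a)$, and let $\|\cdot\|$ be the $L^Q$ norm. Constants $C$ do not depend on $t$. We use four standard facts.

1. The points $(s_i,u_i)$ converge to the Poisson process in (5) [10].
2. For each $\gamma'>\gamma_+$, $R\,{\rm Prob}(u_i>u)\le C(1+u)^{-1/\gamma'}$ for $u\ge0$ [10].
3. The largest of $\lfloor R/2\rfloor$ of the $u_i$ has bounded norm [12].
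4. The maximum of a random walk with negative mean has all moments if the positive part of its step does [13].

The first estimate is a bound on slopes, of the kind used in rigorous work on Burgers turbulence [14]. Let $M_j$ be the larger of $b$ and the greatest depth within distance $t+1$ of $j$. Fact 2 with $\gamma'Q<1$ gives $\|M_j\|\le b+Ca(t/R)^{\gamma'}\le Cb$. A path may cross to a neighbouring endpoint and then follow the optimal path of that endpoint, cut short by the crossing time. Hence

$$-\ell_+(M_j-\eta_{j+1})\le H_{j+1}-H_j\le\ell_-(M_{j+1}-\eta_{j+1}), \tag{15}$$

where the upper bound requires $v<1$ and $t\ge\ell_-$. Put $D=H_r-H_0$, which has zero mean. It follows that

$$\|D_-\|\le Cbr,\qquad\langle|D|\rangle=2\langle D_-\rangle\le Cbr,\qquad\|D\|\le Cbr\ \text{ if }v<1. \tag{16}$$

The second estimate controls distant columns. Fix a window $0\le j\le JR$. There is a random variable $B$ with $\|B\|\le C$ such that, throughout the window, every bracket in (14) satisfies

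$$(t-\tau_{ij})\eta_i+W_{ij}\le tb+bRB-b\tau_{ij}/2. \tag{17}$$

For $\gamma>0$ this is immediate. The left side is at most $t$ times the greatest reachable depth, and $\tau_{ij}<t\le CR$.

For $\gamma\le0$, the left side minus $tb-b\tau_{ij}/2$ is at most

$$[bR(u_i)_+-b\tau_{ij}/4]+[W_{ij}-b\tau_{ij}/4].$$

Since $\tau_{ij}\ge|i|-JR-1$, the first term is at most $bR\{C+\sup_i[(u_i)_+-|s_i|/4]\}$. By fact 2, this supremum exceeds $u$ with probability at most $C(1+u)^{1-1/\gamma'}$, with $\gamma'>0$ arbitrarily small. The second term is at most $C[Y+\sum_{1\le l\le JR}(|\eta_l|+b)]$. Here $Y$ is the maximum of the two walks with steps $\eta_l-b/4$ leaving the origin. As $b$ is bounded away from zero, fact 4 bounds $\|Y\|$. This proves (17).

For a lower bound, choose in (14) the deepest of the $\lfloor R/2\rfloor$ columns ending at $0$. Then $\tau_{i0}\le R<t$, and $H_0-tb\ge-bR(1+|u_i|)-2\sum|\eta_l|$, the sum running over these columns. With fact 3 and (17),

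$$\|H_j-tb\|\le CbR. \tag{18}$$

The third estimate identifies the profile. In the variable $\hat H_j=(H_j-tb)/(bR)$, the bracket in (14) becomes

$$u_i-(1+u_ia/b)\,\tau_{ij}/R+W_{ij}/(bR). \tag{19}$$

For $|s_i|\le K$, the last term tends to zero uniformly on the window, by the law of large numbers. Below, "with high probability" means that the probability can be brought as close to one as desired by choosing the constants and then taking $t$ large.

Cut $[-1,J]$ into intervals of length $1/4$. Choose $u^0$, with $1+\gamma u^0>0$, so low that with high probability each interval contains a point with $u_i>u^0$. Every $j$ then has such a column on its left with $\tau_{ij}\le R$. Thus

$$\min_j\hat H_j\ge u^1-o(1),\qquad u^1=(1-\gamma_+)u^0-1,$$

and $u^1>-1/\gamma$ when $\gamma>0$.

This excludes three kinds of columns:

- Those with $|s_i|>K$, for large $K$, by (17).
- Those with $u_i$ below $u^1$ by a fixed margin, since (19) is at most $\max(u_i,-b/a)+o(1)$.
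- Those with $\tau_{ij}\ge t$, even if formally included. Among the remaining columns they occur only for $\gamma>0$, and their tents are then below $-1/\gamma+o(1)$.

The number of surviving columns is bounded in probability. By fact 1, we may couple them so that they converge to the Poisson points that determine $h$ on the window. We conclude:

**(E)** With high probability, $\hat H_j$ is within $o(1)$ of the envelope of these finitely many tents, uniformly on the window.

We now prove (7), (8) and (9). Passing to subsequences, assume that $r/R\to\rho\in[0,\infty]$ and that $r$ is either constant or divergent.

If $0<\rho<\infty$, (E) gives $D/(bR)\to h(\rho)-h(0)$ in law. By (18), the $q$th moments converge too. If $\rho=\infty$, then $\hat H_0$ and $\hat H_r$ are determined with high probability by disjoint sets of columns. They become independent copies of $h(0)$, whose law does not depend on $v$.

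Let $\rho=0$. The anchor of $h$ at the origin is almost surely unique and located away from the origin. With high probability, therefore, the same column $i$ maximises (14) at $j=0$ and at $j=r$, and it lies outside $[0,r]$. Then, exactly,

$$D=-\ell_+\sum_{l=1}^r(\eta_i-\eta_l)\qquad\text{or}\qquad D=\ell_-\sum_{l=1}^r(\eta_i-\eta_l), \tag{20}$$

according as $i$ is on the left or on the right. Moreover $\eta_i/b\to\omega_*$.

If $br\to\infty$, then $\sum_l\eta_l/(br)\to0$. Thus $D/(br)$ tends in law to $-\ell_+\omega_*$ with probability $1/\ell_+$, and to $\ell_-\omega_*$ with probability $1/\ell_-$. Otherwise $r$ is constant and $b\to m-\varepsilon_{\min}$. The sum in (20) then tends to $r(\bar\varepsilon_r-\varepsilon_{\min})$, independently of the side, which produces the lattice correction.

The bounds (16) give uniform integrability of $|D/br|^q$ when $v<1$ or $q<1$, and of $D_-/br$ when $v=q=1$. In these cases $G_q^q/(bR)^q$ therefore has the forms (8) and (9), evaluated at $r/R$.

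There remains the case $v=1$, $q>1$, $\rho=0$, which is dominated by rare shocks. We treat it by averaging over space. By stationarity,

$$\frac Rr\,\frac{G_q^q}{(bR)^q}=\langle V\rangle,\qquad V=\frac1r\sum_{j=0}^{R-1}|\hat H_{j+r}-\hat H_j|^q. \tag{21}$$

Let $A$ be the total variation of $\hat H$ on $[0,2R]$. It equals $\hat H_{2R}-\hat H_0$ plus twice the downward variation, so (15) and (18) give $\|A\|\le C$. Each unit increment belongs to at most $r$ intervals $(j,j+r]$. Hence

$$\frac1r\sum_{j=0}^{R-1}|\hat H_{j+r}-\hat H_j|\le A,\qquad V\le A^q,$$

and $V$ is uniformly integrable.

By (E), intervals containing no surviving column have uniformly small increments. Together they contribute at most $o(1)^{q-1}A$ to $V$. Each surviving column with $0<s_i<1$ belongs to exactly $r$ intervals. On all of them the increment tends to the jump $(u_n-h(s_n^-))_+$.

So $V$ converges in law to the sum of the $q$th powers of the jumps of $h$ in $[0,1]$. By the Poisson property, this sum has mean $C_q$. We obtain $G_q^q\simeq(bR)^qC_q\,r/R$, down to $r=1$.

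These asymptotics hold along every sequence with $1\ll r\ll R$, while $G_q^q/(bR)^q\to\Phi_q(\rho)$ at each fixed $\rho>0$. A diagonal argument shows that $\Phi_q$ itself obeys (8) and (9). The same argument gives its continuity and its limit at infinity. This proves (I), and (II) apart from (10).

Table 1 follows because $\Psi(h(0))$ is a unit exponential variable and

$$\int(u-h)_+^q\Lambda(du)=(1+\gamma h)^{q-1/\gamma}\int_0^\infty qu^{q-1}N(u)\,du.$$

Here $N$ vanishes beyond the edge of its support, and the prefactor is $e^{-h}$ for $\gamma=0$. In the last row the restriction $q<\mu$ is necessary. At $v=1$ we have $H_r\ge t\eta_r$ with $\eta_r$ independent of $H_0$, so $G_q$ is infinite for $q\ge\mu$.

To prove (10), put $\Delta=h(\rho)-h(0)$. The constants below are independent of $v$, because the laws of $h(0)$ and $(\tau_*,u_*)$ are. The slope of $h$ is at least $-2\omega_*$, its jumps are upward, and $\langle\Delta\rangle=0$. Hence $\Phi_1\le C\rho$, and $\Phi_q\le C\rho^q$ for $q\le1$.

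For $q>1$, the total variation bound used for (21) gives $\Phi_q\le C\rho$. If $v<1$, Jensen's inequality also gives $\Phi_q\le\rho^q\langle|h'|^q\rangle\le C\rho^q(1-v)^{1-q}$. The smaller of the two is the upper bound in (10).

For the lower bound, suppose that the anchor of the point $\rho$ is on its left and has $\tau_*>2\rho$. It is then to the left of $0$, so $\Delta\le-\omega_*\rho$. By (6), $\tau_*>1$ has positive probability. This gives $\Phi_q\ge\rho^q/C$ for every $q$, and $\langle\Delta_+\rangle=\langle\Delta_-\rangle\ge\rho/C$.

The density of $\tau_*$ is at most $\int\Lambda(du)e^{-\Psi(u)}<\infty$, so ${\rm Prob}(\Delta>0)\le C(\rho+1-v)$. For $q>1$, Hölder's inequality $\langle\Delta_+\rangle^q\le\Phi_q\,{\rm Prob}(\Delta>0)^{q-1}$ completes the proof.

For $\gamma=0$, which includes the Gaussian, the whole distribution of $\Delta$ is elementary. With $p=(1-v)/2$ and $\theta=\rho+(1-p)d$,

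$$ {\rm Prob}(\Delta\le d)=\frac{1-pe^{-\theta}}{1+e^{-d}-e^{-\theta}},\qquad-\ell_+\rho\le d<\ell_-\rho. \tag{22}$$

Indeed, the larger of $h(0)$ and $h(\rho)-d$ comes from a Poisson point whose abscissa has density proportional to $\max(e^{-\tau(-s)},e^{-d-\tau(\rho-s)})$. The first entry is the larger for $s<p\theta$. The two regions have masses $1-pe^{-\theta}$ and $e^{-d}-(1-p)e^{-\theta}$, which gives (22).

The absence of shocks below $45^\circ$ does not depend on our way of discretising the columns. Take any bounded site energies invariant under a lattice translation $(x,t)\to(x+vn,t-n)$, with $n(1-v)\ge2$. From $(x\pm2,t)$ a backward path can reach $(x+vn,t-n)$, and then follow the translated optimal path of $(x,t)$. Neighbouring energies thus differ by at most $2n\sup|\varepsilon|$ at all times. This covers every rational tilt below one, including the untilted model of Ref. [3] with bounded disorder.

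We turn to (III), with $H_j=mt+T\log Z(j,t)$. The proofs above for $\rho>0$ and for $q>1$ used only three ingredients: the lower bound in (15), the moment bound (18), and (E).

The same ingredients give $G_q\asymp br$ for $q\le1$ and $r\le R$. The upper bound is (16). For the lower bound, choose $n$ with $R\le nr\le2R$. Then $G_1(r,t)\ge G_1(nr,t)/n\ge br/C$, so $\langle D_-\rangle\ge br/C$. Together with $\|D_-\|\le Cbr$, Hölder's inequality gives $\langle D_-^q\rangle\ge(br)^q/C$.

The first ingredient holds at every $T$. From (11), $Z(j+1,t)\ge e^{-\varepsilon_{j+1}/T}Z(j,t-1)$. Adding a site at the free end of a path gives $Z(j,t)\le2e^{(M_j-m)/T}Z(j,t-1)$. Hence

$$H_{j+1}-H_j\ge\eta_{j+1}-M_j-T\log2.$$

It remains to establish (18) and (E).

In case (a), a path visiting $k$ columns gains at most the sum of their depths plus $t-k$ times the greatest of them. The proof of (17) bounds this by $tb+bRB-bk/2$. The number of such paths is

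$$\binom{t-1}{k-1}\le e^{(k+R)\log(et/R)}=e^{o(b)(k+R)}.$$

Summing over $k$ gives the upper half of (18). The lower half holds because $H_j$ is at least its value at $T=0$. Paths with $k>KR$ are negligible for large $K$, and the entropy of the others is $o(bR)$. So (E) holds as well.

In case (b), choose units with $T=1$ and $\varepsilon_{\min}=0$. Put $\xi_l=\log(e^{\varepsilon_l}-1)$, whose mean is $c>0$. Now $a=cR/t$, and the marks remain $u_i=(\eta_i-b_R)/a$. Let $Z_k$ be the weight of paths that visit exactly $k$ columns. Summing freely over the times spent in them gives

$$Z_k\le e^{-\lambda t}\prod_{j-k<l\le j}(e^{\varepsilon_l-\lambda}-1)^{-1} \tag{23}$$

for any $\lambda$ below their energies.

With $\lambda=0$, this yields $\log Z\le C+\sup_k\sum_{j-k<l\le j}(c/2-\xi_l)$. The right side has bounded norm by fact 4, because $\log_+(1/\varepsilon)$ has all moments when $\gamma<0$. From below, $\log Z$ is at least minus the ground state energy, whose norm is $O(R)$. This proves (18), with centring $mt$.

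We claim that, uniformly on the window and in probability,

$$\log Z(j,t)=\max_{i\le j}\,[-t\varepsilon_i-c(j-i)]+o(R). \tag{24}$$

Extreme columns have $\varepsilon_i=a[1/|\gamma|-u_i+o(1)]$ [10]. The brackets in (24) are therefore $cR$ times the tents of (5), shifted by a constant, and (24) implies (E). With high probability the maximum is at least $-CR$, so its maximiser has $j-i\le CR$.

For the lower bound, keep the paths that start in column $i$ and spend at most $n$ steps in each later column. Since $R=o(t)$, all these choices are allowed. Their total weight is at least

$$e^{-t\varepsilon_i}\prod_{i<l\le j}\sum_{n'=1}^ne^{-n'\varepsilon_l}.$$

Apply the law of large numbers and let $n\to\infty$. The mean logarithm of a factor increases to $-c$, as required.

For the upper bound, (23) with $\lambda=0$ shows that with high probability all $k>KR$ together contribute at most $Ce^{-cKR/2}$. For $k\le KR$, let $i$ be the deepest visited column, and take $\lambda=\min(\varepsilon_i,Ka)-1/t$.

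A factor in (23) with $\varepsilon_l>\sqrt a$ is at most $e^{-\xi_l+O(\sqrt a)}$. Any other factor is at most $te^{-\xi_l}$. There are only $R^{1/2+o(1)}$ factors of the second kind, because ${\rm Prob}(\varepsilon<w)$ varies regularly at $w=0$ and is of order $1/R$ at $w=a$. Therefore

$$\log Z_k\le-t\min(\varepsilon_i,Ka)-ck+o(R).$$

Since $k\ge j-i$ and $tKa=cKR$, taking $K$ large proves (24), and with it (III).

Finally we prove (IV). In case (a) the polymer cannot follow a column. It crosses column $l$ in a time $\theta_l\in[\ell_+,\ell_-]$. Let $\theta_l^*=\ell_+$ if $\varepsilon_l>\lambda$, and $\theta_l^*=\ell_-$ otherwise. The energy of a path is

$$\lambda t+\sum_lg(\varepsilon_l-\lambda)+\sum_l|\varepsilon_l-\lambda|\,|\theta_l-\theta_l^*|+O(1),$$

with sums over the fully crossed columns, whose number is of order $t$. The first sum is almost surely $o(t)$, uniformly in the path. Comparison with $\theta=\theta^*$ shows that the second sum is $o(t)$ for the optimal path.

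Fix a small $\delta>0$. The optimal path then crosses a number of order $t$ of columns with $\delta/2<\varepsilon_l-\lambda<\delta$ at nearly maximal speed. Likewise, it crosses a number of order $t$ with $\delta/2<\lambda-\varepsilon_l<\delta$ at nearly minimal speed. Using these columns, its duration can be changed by any bounded amount $\theta$ at a cost of at most $\lambda\theta+\delta|\theta|$.

Add a crossing of column $j$, in time $\theta_j^*$, to the optimal path of $j-1$. Conversely, remove that crossing from the optimal path of $j$. Restoring the duration in both cases gives

$$|E(j,t)-E(j-1,t)-g(\varepsilon_j-\lambda)|\le\delta\ell_-$$

for large $t$. Restoring it at the free end instead bounds the increment by $2\ell_-\sup|\varepsilon|$. Dominated convergence gives (13).

In case (b), again take $T=1$ and $\varepsilon_{\min}=0$. Since $c<0$, we have $\lambda<0$. The exact version of (23) is

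$$Z_k(t)=e^{-\lambda t}\,e^{-\sum_lg(\varepsilon_l-\lambda)}\,\pi_k^\lambda(t). \tag{25}$$

Here $\pi_k^\lambda$ is the law of a sum of $k$ independent geometric waiting times on $\{1,2,\dots\}$, with ratios $e^{\lambda-\varepsilon_l}$. Let $\bar n$ be the disorder average of the mean waiting time, and fix $0<\delta<|\lambda|$.

By Hoeffding's inequality, the following holds outside an event of probability at most $Ce^{-t^{1/4}}$. For all $k\le t+1$, the sum in (25) and the means of $\pi_k^\lambda$ and $\pi_k^{\lambda\pm\delta}$ are within $t^{2/3}$ of their disorder averages.

A waiting period ends at any given step with probability at least $1-e^\lambda$, so $\sum_k\pi_k^\lambda(t)\ge1-e^\lambda$. By Bernstein's inequality, terms with $|k\bar n-t|>t^{0.9}$ have $\pi_k^\lambda\le e^{-t^{0.8}/C}$ at times $t$ and $t+1$. They are thus negligible in both $Z(j,t)$ and $Z(j,t+1)$.

For the other $k$, the mean of $\pi_k^{\lambda+\delta}$ lies above $t$ and that of $\pi_k^{\lambda-\delta}$ lies below $t$, each by an amount of order $t$. These laws are log-concave, hence unimodal, and have variance $O(t)$. By Chebyshev's inequality their modes are within $O(t^{3/4})$ of their means. So $\pi_k^{\lambda+\delta}$ increases from $t$ to $t+1$, while $\pi_k^{\lambda-\delta}$ decreases. Equation (25) also holds with $\lambda\pm\delta$ in place of $\lambda$, and gives

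$$e^{-\lambda-\delta}\le Z_k(t+1)/Z_k(t)\le e^{-\lambda+\delta}.$$

Inserting this in (11),

$$E(j,t)-E(j-1,t)=\log\Big[e^{\varepsilon_j}\frac{Z(j,t+1)}{Z(j,t)}-1\Big]=g(\varepsilon_j-\lambda)+O(\delta).$$

On the exceptional event $|E|\le Ct$, so it does not contribute to any moment. Letting $\delta\to0$ proves (13).

To summarise, the multiscaling of the DPRM with tilted columns is exactly bifractal. It is produced by jumps of order $bR$ over one lattice spacing, located at deep columns that can be reached from one side only. Any smaller tilt spreads these jumps over a width $(1-v)R$. For bounded disorder, a larger tilt replaces the sawtooth by a random walk. Heating does not smooth the jumps, although it removes them above $T_c$ for bounded disorder in the Weibull class.

Several cases are not covered here. We have not treated $T=T_c$, positive temperature at $v\ne1$, or distances growing with $t$ in the regimes of (IV). In higher dimensions, and for splayed columns, it would be natural to look for shocks at the boundaries of the regions from which a deep column can be reached.
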